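\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\hypersetup{colorlinks=true, urlcolor=black, linkcolor=black, citecolor=black}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\x}{\mathbf{x}}
\renewcommand{\t}{\mathbf{t}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\odd}{\operatorname{odd}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\set}[1]{\left\{ #1 \right\}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{examp}[theorem]{Example}

\begin{document}

\title[Joins, Square roots and Castelnuovo--Mumford regularity]%
{Joins, Square roots and Castelnuovo--Mumford regularity}
\author{Claude}
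\date{Autonomous unpublished manuscript}

\begin{abstract}
Neves, Vaz Pinto and Villarreal attached to a simple graph, $G$, an ideal, $I(X_G)$,
of the polynomial ring on its edges and proved the sharp bounds
$$
\mu(G)\leq \reg I(X_G)\leq |V_G|-b_0(G)+1,
$$
with equality on the left when $G$ is bipartite. Here $\mu(G)$ is the maximum vertex join
number and $b_0(G)$ counts connected components. We give a short, self-contained proof, over
any field. The quotient by $I(X_G)$ embeds in the ring obtained from $K[u]$ by adjoining one
square root of $u$ for each vertex, and monomials are sent to members of the obvious basis
of that ring. This yields in a few lines Neves's formula for the regularity in terms of
parity joins, and with it the bounds. No Gr\"obner basis, generating set of the ideal or change
of field is needed. We also say exactly when each bound is attained.
\end{abstract}
\maketitle

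\section{Introduction}
For many ideals built from a graph, the Castelnuovo--Mumford regularity is controlled by
invariants of the graph. For the \emph{edge ideal}, induced matchings give a lower bound
\cite{Ka06} and co-chordal covers an upper bound \cite{Wo14}. For the
\emph{binomial edge ideal}, these roles are played by induced paths and by the number of
vertices \cite{MaMu13}. This article concerns an ideal, introduced by Neves, Vaz Pinto and
Villarreal \cite{NeVPVi20} and now called the \emph{Eulerian ideal}, whose regularity is
controlled by the joins of the graph.
\smallskip

Fix a field $K$ and a simple graph $G$, with vertex set $V_G$ and edge set $E_G$. Write
$$
K[V_G]=K[x_i : i\in V_G],\quad K[E_G]=K[t_e : e\in E_G],
$$
and let $\theta\colon K[E_G]\to K[V_G]$ be the $K$-algebra map with $\theta(t_{\set{i,j}})=x_ix_j$.

\begin{definition}[\cite{NeVPVi20}]\label{def: ideal}
The Eulerian ideal of $G$ is $I(X_G)=\theta^{-1}(x_i^2-x_j^2 : i,j\in V_G)$.
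\end{definition}

\begin{definition}[\cite{Fr93,SoZa93}]\label{def: join}
A set $J\subseteq E_G$ is a \emph{join} if no circuit of $G$ has more than half of its
edges in $J$. The largest size of a join is the \emph{maximum vertex join number}, $\mu(G)$.
\end{definition}

\noindent
Write $b_0(G)$ for the number of connected components. The main theorem of
\cite{NeVPVi20}, which comprises its Theorem~4.2, Proposition~4.3 and Theorem~4.5, says that
\begin{equation}\label{eq: main}
\mu(G)\leq \reg I(X_G)\leq
\begin{cases}
|V_G|-b_0(G), & \text{if $G$ is bipartite,}\\
|V_G|-b_0(G)+1, & \text{otherwise,}
\end{cases}
\end{equation}
that $\reg I(X_G)=\mu(G)$ for every bipartite graph, and that the upper bounds are sharp.
We prove all of this in Theorem~\ref{thm: lower}, Proposition~\ref{prop: upper} and
Remark~\ref{rmk: sharp}. The application to nested ear decompositions,
\cite[Corollary~4.12]{NeVPVi20}, combines the bipartite equality with results of
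\cite{Fr93,Ne}, and we do not revisit it.
\smallskip

The original proof uses elimination and Buchberger's algorithm to pass to the field $\ZZ_3$,
where earlier results on vanishing ideals over graphs are available, and it ends with an
induction and a case analysis. Neves \cite[Theorem~4.13]{Ne23} later showed that
$\reg I(X_G)$ is the largest size of a \emph{parity join} (Definition~\ref{def: parity join}),
a formula from which \eqref{eq: main} follows easily. The simplest earlier proof of this
formula that we know is that of Neves and Varej\~ao \cite{NeVa22}, who extend it to uniform
hypergraphs. They obtain binomial generators by elimination and verify a Gr\"obner basis by
an induction and Buchberger's criterion. They then match the standard monomials of
$(I(X_G),t_e^2)$ with \emph{reduced} parity joins, which depend on an ordering of the edges,
compute the Hilbert series, and finally remove the dependence on the ordering.
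\smallskip

We show that these steps can be skipped. By its very definition, $K[E_G]/I(X_G)$ is a
subring of $K[V_G]/(x_i^2-x_j^2 : i,j\in V_G)$. The larger ring is a tower of quadratic
extensions of a polynomial ring in one variable, so it comes with a basis, and every
monomial is sent to a member of this basis. No other information about the ideal is required.
\smallskip

What is new here is this shortcut; several ingredients are not. The idea of reducing modulo
the square of a variable comes from \cite{NeVa22}. Part (i) of Proposition~\ref{prop: basis}
is, in substance, \cite[Proposition~2.5]{NeVPVi20}; see also \cite[Proposition~2.3]{NeVa22} and the
lattice description in \cite{NeVa24}. The criterion for a square-free monomial to vanish,
in the proof of Theorem~\ref{thm: formula}, was derived from the Gr\"obner basis in
\cite[Corollary~2.4]{Ne23b}. The reformulation \eqref{eq: shorter} of parity joins is
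\cite[Lemma~4.12]{Ne23}, where it is credited to Seb\H{o}, and is a parity version of a
lemma of Guan \cite{Gu62}. Finally, Proposition~\ref{prop: basis} exhibits the quotient as
one of the sumset algebras of Eliahou and Mazumdar \cite{ElMa22}. None of these results
is assumed below.
\smallskip

In Section~\ref{sec: ideals} we find the basis (Proposition~\ref{prop: basis}).
In Section~\ref{sec: regularity} we use it to prove Neves's formula
(Theorem~\ref{thm: formula}). In Section~\ref{sec: joins} we deduce the main theorem
and then settle the cases of equality (Proposition~\ref{prop: equality}).

\section{The ideals}\label{sec: ideals}

\subsection{Assumptions and notation}
As in \cite{NeVPVi20}, $G$ is finite, has at least one edge and has no isolated vertices.
The field $K$ is arbitrary. We fix an edge, $e$, and set
$$
R=K[E_G]/I(X_G),\quad w=t_e^2.
$$
For $J\subseteq E_G$ and $T\subseteq V_G$, put $\t_J=\prod_{f\in J}t_f$ and
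$\x_T=\prod_{i\in T}x_i$. Let $\partial J$ be the set of vertices lying on an odd number of
edges of $J$. Then $\partial(J\sd L)=\partial J\sd \partial L$, where $\sd$ is the symmetric
difference. A set $C\subseteq E_G$ is \emph{Eulerian} if $\partial C=\emptyset$.

Given a monomial $m\in K[E_G]$, let $\odd(m)$ be the set of edges whose variables have odd
exponent in $m$, and put $\partial m=\partial(\odd(m))$. Thus $\partial m$ is the set of
vertices whose variables have odd exponent in $\theta(m)$.

\subsection{A monomial basis}

\begin{prop}\label{prop: basis}
The following hold in $R$.
\begin{enumerate}
\item Two monomials $m,m'$ have the same residue if and only if $\deg m=\deg m'$ and
$\partial m=\partial m'$.
\item The distinct residues of monomials form a $K$-basis.
\item The element $w$ is a non-zero-divisor.
\end{enumerate}
\end{prop}

\begin{proof}
Giving the name $u$ to the common value of the squares, we can write
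$$
B=\frac{K[V_G]}{(x_i^2-x_j^2 : i,j\in V_G)}\simeq
\frac{K[u][x_i : i\in V_G]}{(x_i^2-u : i\in V_G)}.
$$
For any commutative ring $D$ and any $a\in D$, the $D$-module $D[x]/(x^2-a)$ is free with
basis $1,x$. Applying this once for each vertex, starting from $K[u]$, we see that the elements
$u^k\x_T$, for $k\geq 0$ and $T\subseteq V_G$, form a $K$-basis of $B$.

By Definition~\ref{def: ideal}, $\theta$ induces an injective $K$-algebra map $R\to B$.
It sends a monomial $m$, with $\deg m=d$ and $\partial m=T$, to
\begin{equation}\label{eq: image}
u^{d-|T|/2}\,\x_T.
\end{equation}
This is a member of the basis of $B$, and different pairs $(d,T)$ give different members.
This proves (i) and (ii). Since $w$ is sent to $u^2$, and multiplication by $u^2$ permutes
the basis into itself injectively, (iii) holds too.
\end{proof}

By (i), the square of every variable has the same residue as $w$. Hence the graded ring
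$$
A=R/wR
$$
is spanned over $K$ by the residues of the square-free monomials $\t_J$, for $J\subseteq E_G$.

\subsection{The Cohen--Macaulay and binomial properties}
We will not need the next statement, but it shows that the same basis accounts for the structural
results of \cite{NeVPVi20}.

\begin{cor}
The ring $R$ is Cohen--Macaulay of dimension one, the ideal $I(X_G)$ is generated by
homogeneous binomials and, for any monomial order, the set of monomials in its
initial ideal does not depend on $K$.
\end{cor}

\begin{proof}
The first claim holds because $w$ is a non-zero-divisor of positive degree and
$\dim_K A<\infty$. Sort the monomials into classes according to $(\deg m,\partial m)$. By
Proposition~\ref{prop: basis}, a polynomial lies in $I(X_G)$ exactly when its coefficients add up to
zero on each class. So $I(X_G)$ is spanned by the differences of monomials of a same class, and
its leading monomials are those that are not least in their class.
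\end{proof}

\section{Regularity}\label{sec: regularity}
For a non-zero, finitely generated, graded $K[E_G]$-module $M$, write
$\beta_{i,j}(M)=\dim_K\Tor_i(M,K)_j$, so that
$$
\reg M=\max\set{j-i : \beta_{i,j}(M)\neq 0}.
$$
We have $\reg I(X_G)=\reg R+1$. (If $G$ is a single edge, then $I(X_G)=(0)$ and this equality is
a convention, as in \cite{NeVPVi20}.) The following Artinian reduction is standard;
compare \cite[Chapter~4]{Ei05}. We include its proof.

\begin{prop}\label{prop: reduction}
The regularity of $I(X_G)$ is the largest $s$ such that $A_s\neq 0$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop: basis}(iii), the sequence
$0\to R(-2)\stackrel{w}{\longrightarrow} R\to A\to 0$ is exact. Multiplication by $w$ is zero on
$\Tor_i(R,K)$, so the long exact sequence gives
$$
\beta_{i,j}(A)=\beta_{i,j}(R)+\beta_{i-1,j-2}(R).
$$
Hence $\reg A=\reg R+1=\reg I(X_G)$. Now compute $\Tor_i(A,K)$ with the Koszul complex. Its $i$-th
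term is a sum of copies of $A(-i)$, so $\reg A\leq s$. For $i=|E_G|$, the homology in degree $s+i$ is
$A_s\neq 0$, because every variable kills $A_s$. So $\reg A=s$.
\end{proof}

\begin{definition}[\cite{Ne23}]\label{def: parity join}
A set $J\subseteq E_G$ is a \emph{parity join} if $|J\cap C|\leq |C|/2$ for every
Eulerian set $C$ of even cardinality.
\end{definition}

If $L=J\sd C$, then $C$ is Eulerian if and only if $\partial L=\partial J$, and
\begin{equation}\label{eq: count}
|L|-|J|=|C|-2|J\cap C|.
\end{equation}
Therefore $J$ \emph{fails} to be a parity join exactly when there is $L\subseteq E_G$ with
\begin{equation}\label{eq: shorter}
\partial L=\partial J\quad\text{and}\quad |L|=|J|-2k,\ \text{for some integer } k\geq 1.
\end{equation}

\begin{theorem}[Neves]\label{thm: formula}
The regularity of $I(X_G)$ is the largest size of a parity join.
\end{theorem}

\begin{proof}
As $A$ is spanned by the residues of the $\t_J$, Proposition~\ref{prop: reduction} says that
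$\reg I(X_G)$ is the largest $|J|$ such that $\t_J\neq 0$ in $A$. So it is enough to show that
$\t_J=0$ in $A$ if and only if some $L$ satisfies \eqref{eq: shorter}.

If $L$ satisfies \eqref{eq: shorter}, then $\t_J=w^k\t_L$ in $R$, by
Proposition~\ref{prop: basis}(i), and so $\t_J=0$ in $A$.

Conversely, suppose that $\t_J=0$ in $A$. Then, in $R$, the element $\t_J$ is a linear combination of
elements $wm$, with $m$ a monomial. By Proposition~\ref{prop: basis}(ii), it equals one of them.
For this $m$, Proposition~\ref{prop: basis}(i) gives $\deg m=|J|-2$ and $\partial m=\partial J$.
Since $\deg m-|\odd(m)|$ is even and non-negative, $L=\odd(m)$ satisfies \eqref{eq: shorter}.
\end{proof}

\begin{rmk}
The argument applies to an $r$-uniform hypergraph, with $\theta(t_f)=\prod_{i\in f}x_i$. The only
changes are that \eqref{eq: image} becomes $u^{(rd-|T|)/2}\x_T$ and that $w$ is sent to $u^r$.
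This recovers \cite[Theorem~6.5]{NeVa22}.
\end{rmk}

\section{Joins and cycles of graphs}\label{sec: joins}

\subsection{Regularity and the maximum vertex join number}
We identify a cycle with its set of edges. A non-empty Eulerian set contains a cycle, and removing
the cycle leaves an Eulerian set. So every Eulerian set is a disjoint union of cycles. It follows that
$J$ is a join if and only if $|J\cap C|\leq |C|/2$ for \emph{every} Eulerian set $C$,
whether ``circuit'' in Definition~\ref{def: join} is read as cycle or as closed trail.

\begin{theorem}\label{thm: lower}
We have $\reg I(X_G)\geq \mu(G)$, with equality if $G$ is bipartite.
\end{theorem}

\begin{proof}
Every join is a parity join. If $G$ is bipartite, all Eulerian sets have even cardinality and so
the two notions coincide. Now apply Theorem~\ref{thm: formula}.
\end{proof}

\begin{prop}\label{prop: upper}
The upper bounds in \eqref{eq: main} hold.
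\end{prop}

\begin{proof}
Let $J$ be a parity join. By definition,
\begin{equation}\label{eq: independent}
\text{$J$ contains no non-empty Eulerian set of even cardinality.}
\end{equation}
In particular, if $G$ is bipartite, $J$ is a forest. In general, $J$ contains at most one cycle,
since for distinct cycles $C_1,C_2$ one of $C_1$, $C_2$, $C_1\sd C_2$ has even cardinality.
Hence $J$ becomes a forest after deleting at most one edge. A forest in $G$ has at most
$|V_G|-b_0(G)$ edges, so the bounds follow from Theorem~\ref{thm: formula}.
\end{proof}

\begin{rmk}\label{rmk: sharp}
If $G$ is a forest, or if $G$ has exactly one cycle and that cycle is odd, then $E_G$ is
a parity join and $\reg I(X_G)=|E_G|$. This number is $|V_G|-b_0(G)$ in the first case and
$|V_G|-b_0(G)+1$ in the second. So both upper bounds are sharp, and the proof of the main theorem of
\cite{NeVPVi20} is complete.
\end{rmk}

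\subsection{The cases of equality}
Theorem~\ref{thm: formula} also shows that no other graphs attain the bounds.

\begin{prop}\label{prop: equality}
The lower bound in \eqref{eq: main} is attained if and only if $G$ is bipartite. The upper bound
is attained if and only if $G$ is one of the graphs of Remark~\ref{rmk: sharp}.
\end{prop}

\begin{proof}
Only necessity remains to be shown. Suppose that $G$ has an odd cycle, $C$, and let $J$ be a
join of size $\mu(G)$. There are sets $L$ with $\partial L=\partial J$ and
$|L|\not\equiv |J| \pmod 2$, for instance $J\sd C$. A smallest one, $L$, is a parity join,
by the criterion \eqref{eq: shorter}. As $J$ is a join, \eqref{eq: count} applied to the Eulerian set
$J\sd L$ gives $|L|\geq |J|$, and the inequality is strict by parity. Hence $\reg I(X_G)>\mu(G)$.

Now suppose that the size of a parity join, $J$, equals the upper bound, and that some edge $f$ is
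not in $J$. The proof of Proposition~\ref{prop: upper} bounds the size of every set with property
\eqref{eq: independent}, so $J\cup\set{f}$ contains a non-empty Eulerian set, $C$, of even cardinality.
Then $|C|-1\leq |J\cap C|\leq |C|/2$, so $|C|\leq 2$, which is impossible in a simple graph.
Thus $J=E_G$. By \eqref{eq: independent}, $G$ has at most one cycle and no even cycle.
\end{proof}

\begin{examp}
Let $G$ consist of two disjoint triangles and an edge between them. A largest join takes
this edge and one edge of each triangle, so $\mu(G)=3$. The only non-empty Eulerian set of even
cardinality is the union of the triangles, so a largest parity join takes the connecting edge and any
three others. Hence $\reg I(X_G)=4$, as found by computer in \cite[Remark~3.3]{NeVPVi20}. The
upper bound is $6$, so both inequalities in \eqref{eq: main} are strict.
\end{examp}

\begin{thebibliography}{99}

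\bibitem{Ei05}
D.~Eisenbud, \emph{The geometry of syzygies}, Graduate Texts in Mathematics 229, Springer, 2005.

\bibitem{ElMa22}
S.~Eliahou and E.~Mazumdar, \emph{Iterated sumsets and Hilbert functions},
J. Algebra \textbf{593} (2022), 274--294.

\bibitem{Fr93}
A.~Frank, \emph{Conservative weightings and ear-decompositions of graphs},
Combinatorica \textbf{13} (1993), 65--81.

\bibitem{Gu62}
M.~Guan (M.-K.~Kwan), \emph{Graphic programming using odd or even points},
Chinese Math. \textbf{1} (1962), 273--277.

\bibitem{Ka06}
M.~Katzman, \emph{Characteristic-independence of Betti numbers of graph ideals},
J. Combin. Theory Ser. A \textbf{113} (2006), 435--454.

\bibitem{MaMu13}
K.~Matsuda and S.~Murai, \emph{Regularity bounds for binomial edge ideals},
J. Commut. Algebra \textbf{5} (2013), 141--149.

\bibitem{Ne}
J.~Neves, \emph{Regularity of the vanishing ideal over a bipartite nested ear decomposition},
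arXiv:1805.10923.

\bibitem{Ne23}
J.~Neves, \emph{Eulerian ideals}, arXiv:2011.03416.

\bibitem{Ne23b}
J.~Neves, \emph{On the socle of Artinian algebras associated to graphs}, arXiv:2303.02019.

\bibitem{NeVa22}
J.~Neves and G.~Varej\~ao, \emph{Degree and regularity of Eulerian ideals of hypergraphs},
Electron. J. Combin. \textbf{29} (2022), no.~4, P4.3. Numbering as in arXiv:2202.07000.

\bibitem{NeVa24}
J.~Neves and G.~Varej\~ao, \emph{On the minimal generating sets of the Eulerian ideal},
arXiv:2405.13772.

\bibitem{NeVPVi20}
J.~Neves, M.~Vaz Pinto and R.~H.~Villarreal, \emph{Joins, ears and Castelnuovo--Mumford regularity},
J. Algebra \textbf{560} (2020), 67--88. Numbering as in arXiv:1909.02773.

\bibitem{SoZa93}
P.~Sol\'e and T.~Zaslavsky, \emph{The covering radius of the cycle code of a graph},
Discrete Appl. Math. \textbf{45} (1993), 63--70.

\bibitem{Wo14}
R.~Woodroofe, \emph{Matchings, coverings, and Castelnuovo--Mumford regularity},
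J. Commut. Algebra \textbf{6} (2014), 287--304.

\end{thebibliography}

\end{document}
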